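\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\CL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}

\title{\bf Classification and uniqueness of isolated singularities of the superquadratic Chandrasekhar-Hamilton-Jacobi equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small{\bf Abstract} We classify the isolated singularities of $-\Delta u+M|\nabla u|^q=e^u$ in dimension $N\geq2$, for $q>2$ and $M>0$, without any assumption of symmetry, sign or growth. Each unbounded solution has a tangent cone, which is the support function of a compact subset of the unit sphere. We prove that exactly one solution satisfies $|x|^qe^u\to Mq^q$ at the origin. This answers a question of Bidaut-V\'eron and V\'eron, which was open even for radial solutions. We also construct non-radial singular solutions. Their tangent cones are dense among all admissible cones, and for one of them $|x|^qe^u$ is unbounded.}

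\tableofcontents

\section{Introduction}
This article is concerned with the behaviour at the origin of the solutions of
\begin{equation}\label{E}
-\Delta u+M|\nabla u|^q-e^u=0\quad\text{in }B_{r_0}\setminus\{0\}\subset\R^N,
\end{equation}
where, throughout, $N\geq2$, $M>0$ and $q>2$. Solutions are of class $C^2$ and may change sign. In this range two simpler equations govern the singularities. The {\it viscous Hamilton-Jacobi equation} $-\Delta u+M|\nabla u|^q=0$ has the solution $c_M|x|^\alpha$, where
\begin{equation}\label{cM}
\alpha=\frac{q-2}{q-1},\qquad c_M=\frac1\alpha\left(\frac{(N-1)q-N}{M(q-1)}\right)^{\frac1{q-1}}.
\end{equation}
The {\it eikonal equation} $M|\nabla u|^q=e^u$ has the solution $\ln(Mq^q|x|^{-q})$, and it becomes $|\nabla v|=1$ in the unknown
\begin{equation}\label{defv}
v=qM^{\frac1q}e^{-\frac uq}.
\end{equation}

The study of \eqref{E} is due to Bidaut-V\'eron and V\'eron, who obtained the following results.\\
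- A {\it radial} solution is regular, or behaves like $u_0+c_M|x|^\alpha$, or satisfies
\begin{equation}\label{eik}
\lim_{x\to0}|x|^qe^{u(x)}=Mq^q,
\end{equation}
see \cite[Theorem C]{BV1}.\\
- A radial solution satisfying \eqref{eik} exists, and it is unique if $N=1$ \cite[Theorem D]{BV1}. When $N\geq2$ all such solutions have the same expansion at every order, and their uniqueness is left open in \cite{BV1}.\\
- Without symmetry, \cite[Theorem 1.7]{BV2} states that $u$ is H\"older continuous if $|x|^qe^u\to0$, and that $u=-q\ln|x|+O(1)$ if $\liminf_{x\to 0}|x|^qe^u>0$.\\
The equation with the opposite sign in front of the gradient term, which has no eikonal regime, is treated in \cite{BGV}.\medskip

Our first result removes the symmetry assumption from the classification. We write $S=S^{N-1}$ and, for a nonempty compact set $E\subset S$,
$$h_E(x)=\max_{\xi\in E}\xi\cdot x .$$
The function $h_E$ determines $E$, because $h_E(\sigma)=1-\frac12\dist(\sigma,E)^2$ for $\sigma\in S$. We call $E$ {\it admissible} if $h_E\geq0$, that is, if $0$ belongs to the convex hull of $E$.

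\begin{main}\label{A}
Any solution $u$ of \eqref{E} satisfies exactly one of the following.\smallskip

\noindent(1) $u$ extends as a $C^2$ solution in $B_{r_0}$.\smallskip

\noindent(2) $u(x)=u_0+c_M|x|^{\alpha}(1+o(1))$ as $x\to0$, for some $u_0\in\R$.\smallskip

\noindent(3) $u(x)\to\infty$ as $x\to0$, and there is a unique admissible set $E=E(u)$ such that
$$qM^{\frac1q}e^{-\frac{u(x)}q}=h_E(x)+o(|x|)\quad\text{as }x\to0 .$$
\end{main}

In case (3) we always have $\liminf_{x\to0}|x|^qe^u=Mq^q$, and \eqref{eik} means that $E(u)=S$. Our main result solves the uniqueness problem of \cite{BV1}, in the class of all solutions, radial or not.

\begin{main}\label{B}
There is a radial solution $u^*$ in $\R^N\setminus\{0\}$ satisfying \eqref{eik}, and every solution of \eqref{E} which satisfies \eqref{eik} coincides with $u^*$ in $B_{r_0}\setminus\{0\}$. In particular $u^*$ is the only radial solution which is unbounded near $0$. The regular radial solutions $u_a$, defined by $u_a(0)=a$, converge to $u^*$ in $C^2_{loc}(\R^N\setminus\{0\})$ as $a\to\infty$.
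\end{main}

As soon as \eqref{eik} is relaxed, symmetry and uniqueness are lost.

\begin{main}\label{C}
(1) Let $E_0$ be admissible and $\eps>0$. There is a solution $u$ of \eqref{E}, for some $r_0>0$, such that $|x|^qe^u$ lies between two positive constants near $0$ and the Hausdorff distance from $E(u)$ to $E_0$ is less than $\eps$.\smallskip

\noindent(2) There is a solution $u$ of \eqref{E}, for some $r_0>0$, such that $u(x)\to\infty$ and
$$qM^{\frac1q}e^{-\frac{u(x)}q}=|x_N|+o(|x|)\quad\text{as }x\to0 .$$
In particular $|x|^qe^{u(x)}\to\infty$ when $x\to0$ in the hyperplane $x_N=0$.
\end{main}

Taking for $E_0$ a fine finite net of $S$, we get for each $\eps>0$ a non-radial solution with
$$Mq^q=\liminf_{x\to0}|x|^qe^u<\limsup_{x\to0}|x|^qe^u<Mq^q+\eps .$$
Thus the hypothesis of Theorem \ref{B} is sharp. Theorem \ref{C}-(1) also shows that the family of cones in Theorem \ref{A} cannot be replaced by a smaller closed family. We do not determine exactly which admissible sets occur. For instance we do not know whether $E(u)\neq S$ can have interior points.

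Theorem \ref{C}-(2) disproves the estimate $e^u\leq C|x|^{-q}$, which is stated for all solutions in \cite[Theorem 1.4]{BV2} and quoted in \cite[Theorem 2.3]{BV1} (we use the numbering of the arXiv versions). Its proof relies on the absence of nontrivial bounded viscosity solutions of $M|\nabla W|^q-W^{q+1}=0$ in $\R^N$, but $W=Mq^q(1+|x|)^{-q}$ is such a solution. The estimate is true for radial solutions, and we do not use it.\medskip

Theorem \ref{A} is proved in Section 3. Case (3) comes from an approximate form of the semiconvexity of viscosity solutions of $|\nabla v|=1$ (see \cite{Li}). Theorem \ref{B} is proved in Section 4. We magnify the solution in boxes of length $r$ and width $r^{q/2}$ around a ray, and we find in the limit the parabolic equation $Z_t=\Delta Z+\frac p{|t|}Z\ln Z$, in which the radius has become a time. We prove a Liouville theorem for it by means of the monotonicity formula of Giga and Kohn \cite{GK} and of Federer's dimension reduction \cite{Fe}. This brings the solution close enough to the radial one for an energy argument in the style of Kato \cite{Ka} to apply. The set $E(u)$ behaves here like the blow-up set of a semilinear heat equation, and the rigidity is analogous to the one found by Vel\'azquez \cite{Ve}. Theorem \ref{C} is proved in Section 5, by a topological argument and the maximum principle. The uniqueness problem is compared in \cite{BV1} with the one for the capillary equation. For that equation, non-radial singular solutions have recently been constructed in \cite{DLLM}.

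\section{Estimates}
We set
$$\gamma=q-2,\qquad\delta=\frac{q-2}{q+2},\qquad r=|x|,\qquad\sigma=\frac x{|x|}.$$
Since $q>2$, solutions are $C^4$ by Schauder theory. In the unknown \eqref{defv} the equation reads
\begin{equation}\label{V}
\kappa\left(v^{q-1}\Delta v-v^{q-2}|\nabla v|^2\right)+|\nabla v|^q=1,\qquad\kappa=M^{-1}q^{1-q}.
\end{equation}
If $v$ solves \eqref{V}, then $\lambda^{-1}v(x_0+\lambda x)$ solves \eqref{V} with $\kappa\lambda^\gamma$ in place of $\kappa$. Hence a dilation gives $\kappa$ any value we wish. If $v$ is a positive solution and $\varphi$ is $C^2$, then
\begin{equation}\label{test}
1\leq|\nabla\varphi|^q+\kappa v^{q-1}\Delta\varphi\quad\text{at any interior local maximum of }v-\varphi .
\end{equation}

\subsection{Gradient estimates}
We start from the Bernstein estimate of \cite[Theorem 2.2]{BV1}, \cite[Theorem 1.1]{BV2}. For $q>2$ it implies that a solution in $B_\rho(x)$ satisfies
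\begin{equation}\label{bern}
|\nabla u(x)|\leq C\Big(\rho^{-\frac1{q-1}}+1+\sup_{B_\rho(x)}e^{\frac uq}\Big),\qquad C=C(N,q,M).
\end{equation}
A doubling argument, as in \cite{PQS}, makes it pointwise.

\begin{lemma}\label{crude}
Let $u$ be a solution in a ball $G$ and $d(x)=\dist(x,\partial G)$. Then $|\nabla u|\leq C\Lambda$ in $G$, where $\Lambda=1+e^{u/q}+d^{-1/(q-1)}$ and $C=C(N,q,M)$.
\end{lemma}
\begin{proof}
We may assume $u\in C^1(\overline G)$. Then $K=\sup|\nabla u|/\Lambda>0$ is attained at some $x\in G$. Let $\rho=\min\{d(x)/2,(4K\Lambda(x))^{-1}\}$. Along a radius of $B_\rho(x)$, as long as $|u-u(x)|\leq1$ we have $\Lambda\leq2\Lambda(x)$, hence $|u-u(x)|\leq\frac12$. Thus $|u-u(x)|\leq1$ in $B_\rho(x)$, and \eqref{bern} gives $K\Lambda(x)\leq C\Lambda(x)+C(K\Lambda(x))^{1/(q-1)}$. Since $\Lambda\geq1$ and $q>2$, this bounds $K$.
\end{proof}

\begin{lemma}\label{sharp}
Let $L>0$. There exist $\kappa_0,C>0$, depending only on $N,q,L$, with the following property. If $\kappa\leq\kappa_0$ and $v$ solves \eqref{V} in $B_1$ with $0<v\leq L$, then $|\nabla v|\leq1+C\kappa$ at the origin and at every local maximum of $|\nabla v|$.
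\end{lemma}
\begin{proof}
Put $z=|\nabla v|^2$, $P=z^{q/2}-1$ and $\nu=\kappa v^{q-1}$. Then $\nu\Delta v=\kappa v^\gamma z-P$, and
$$\tfrac12\Delta z=|D^2v|^2+\frac1\nu\Big(\kappa v^\gamma-\frac q2z^{\frac\gamma2}\Big)\nabla v\cdot\nabla z+\frac z{v\nu}\big((q-1)P-\kappa v^\gamma z\big).$$
Assume $\kappa L^\gamma\leq\frac14$. At a point where $z-1\geq4\kappa L^\gamma$ we have $\kappa v^\gamma z\leq\frac12(z-1)\leq\frac12P$ and $P\geq(z-1)z^{\gamma/2}$. Using $|D^2v|^2\geq(\Delta v)^2/N$ we get there
\begin{equation}\label{boch}
\tfrac12\Delta z\geq\frac{(z-1)^2z^\gamma}{4N\nu^2}-\frac C\nu z^{\frac{q-1}2}|\nabla z| .
\end{equation}
Such a point is therefore not a local maximum of $z$.

Let $\chi=1-4|x|^2$ and consider a positive maximum of $\chi^2(z-1)$ in $B_{1/2}$. At that point $|\nabla z|\leq C(z-1)/\chi$ and $\Delta z\leq C(z-1)/\chi^2$. Either $z-1<4\kappa L^\gamma$, or \eqref{boch} gives $z-1\leq C(\omega^2+\omega\sqrt z)$ with $\omega=\nu/\chi$, whence $z-1\leq C(\omega+\omega^2)$. In both cases $\chi^2(z-1)\leq C\kappa$.
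\end{proof}

\subsection{Convexity estimates}
\begin{lemma}\label{cone}
Let $G$ be a ball and let $v\in C(\overline G)$ be nonnegative, solve \eqref{V} in $G\cap\{v>0\}$ and satisfy $\kappa v^{q-1}\leq\mu$. If $x\in G$, $v(x)>0$ and $0<\theta<1$, there exists $y\in\partial G$ such that
$$v(y)\geq v(x)+(1-\theta)|y-x|-2N\mu/\theta .$$
\end{lemma}
\begin{proof}
Let $\eta=2N\mu/\theta$ and $\varphi(y)=(1-\theta)\sqrt{\eta^2+|y-x|^2}$. At a maximum point $y$ of $v-\varphi$ in $\overline G$ we have $v(y)\geq v(x)+\varphi(y)-\varphi(x)>0$. If $y\in G$, then \eqref{test} gives $1\leq1-\theta+N\mu/\eta$, which is false. Hence $y\in\partial G$.
\end{proof}

The next lemma says that at small scales $v$ is almost convex, with subgradients of length one. We use the notation
$$\Phi_r(\sigma)=\frac{v(r\sigma)-v(0)}r,\qquad r_1=4^{-\frac{q+2}4}.$$

\begin{lemma}\label{convex}
Let $v\in C(\overline B_{1/2})$ be positive except possibly at $0$, and solve \eqref{V} wherever it is positive. Assume that for some $s_0\geq0$ and $L>0$,
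\begin{equation}\label{hyp}
\kappa v^{q-1}\leq Lt^{q-1}\quad\text{and}\quad|\nabla v|\leq1+Lt^\gamma\quad\text{in }B_t\setminus\{0\},\quad\text{whenever }s_0\leq t\leq\tfrac12 .
\end{equation}
Let $r>0$ with $s_0\leq r\leq r_1$. Then for each $x\in\overline B_r$ there exists $\xi\in S$ such that
\begin{equation}\label{sub}
v(y)\geq v(x)+\xi\cdot(y-x)-Cr^{1+\delta}\quad\text{for all }y\in\overline B_r,
\end{equation}
where $C=C(N,q,L)$. Furthermore, if $s>0$ and $s_0\leq s\leq r$,
\begin{equation}\label{mono}
\Phi_s\leq\Phi_r+Cr^\delta\quad\text{on }S.
\end{equation}
\end{lemma}
\begin{proof}
By continuity we may assume $x\neq0$. Let $t=r^{4/(q+2)}\in[r,\frac14]$, so that $t^{q/2}=r^2/t=r^{1+\delta}$. Lemma \ref{cone} in $B_t(x)\subset B_{2t}$, with $\theta=t^{\gamma/2}$, provides $\xi\in S$ such that $v(x+t\xi)\geq v(x)+t-Ct^{q/2}$. For $y\in\overline B_r$, the gradient bound gives
$$v(y)\geq v(x+t\xi)-|x+t\xi-y|-Ct^{q-1},$$
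while $|x+t\xi-y|\leq t-\xi\cdot(y-x)+|y-x|^2/(2t)$. This proves \eqref{sub}.

If $r/2\leq s\leq r$, we write \eqref{sub} with $x=s\sigma$ at $y=r\sigma$ and at $y=0$, and we add the two inequalities with the weights $s/r$ and $1-s/r$. We obtain $\Phi_s\leq\Phi_r+2Cr^\delta$. Summation over the radii $2^{-k}r$ gives \eqref{mono}.
\end{proof}

Where $v$ is comparable to the scale, the Hessian itself is bounded from below.

\begin{lemma}\label{semi}
Let $v$ solve \eqref{V} in $B_2$ with $L^{-1}\leq v\leq L$. If $\kappa\leq\kappa_0(N,q,L)$, then $D^2v(0)\geq-C(N,q,L)I$.
\end{lemma}
\begin{proof}
The function $U=-q\ln(v/q)$ solves $-\eps\Delta U+|\nabla U|^q=e^U$ with $\eps=\kappa q^{q-1}$. By Lemma \ref{sharp}, $U$ and $\nabla U$ are bounded in $B_{3/2}$. Interior estimates for $y\mapsto\eps^{-1}(U(x+\eps y)-U(x))$ then give $\eps|D^2U|\leq C$ in $B_1$.

Let $\mathcal M=-\eps\Delta+q|\nabla U|^\gamma\nabla U\cdot\nabla-e^U$ and $\xi\in S$. The Hessian of $p\mapsto|p|^q$ is at least $q|p|^\gamma I$, so that $\mathcal MU_{\xi\xi}\leq C-q|\nabla U|^\gamma U_{\xi\xi}^2$. Moreover, for small $\eps$,
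$$e^{-2U}\mathcal Me^{2U}=e^U+2(q-1)|\nabla U|^q-4\eps|\nabla U|^2\geq c>0 .$$
Hence $W=e^{-2U}U_{\xi\xi}$ satisfies, wherever it is positive and for some $c>0$,
$$-\eps\Delta W+(q|\nabla U|^\gamma-4\eps)\nabla U\cdot\nabla W+cW+c|\nabla U|^\gamma W^2\leq C .$$
Let $\chi=1-|x|^2$. At a positive maximum of $\chi^2W$ in $B_1$ we deduce
$$cW+c|\nabla U|^\gamma W^2\leq C+C|\nabla U|^\gamma\frac W\chi+C\frac{\eps W}{\chi^2}.$$
Since $\eps W\leq C$, either $\chi W\leq C$ or $\chi^2W\leq C$. Thus $D^2U(0)\leq CI$, and we conclude from $D^2v\geq-\frac vqD^2U$.
\end{proof}

We shall combine this lemma with an elementary consequence of Taylor's formula: if $D^2\psi\geq-KI$ in $B_\ell(x)$, then
\begin{equation}\label{interp}
|\nabla\psi(x)|\leq\frac2\ell\sup_{B_\ell(x)}|\psi|+\frac{K\ell}2 .
\end{equation}

\section{Singular behaviour}
Let $u$ solve \eqref{E}. By Lemma \ref{crude}, there holds near $0$
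\begin{equation}\label{gv}
|\nabla v|\leq C\big(1+vr^{-\frac1{q-1}}\big).
\end{equation}
Hence $|\nabla\ln(1+v)|\leq Cr^{-1/(q-1)}$. Since $q>2$ and $N\geq2$, $v$ has a finite limit $v(0)\geq0$ at the origin. Theorem \ref{A} follows from the next two results.

\subsection{Singularities of eikonal type}
\begin{theorem}\label{tangent}
If $v(0)=0$, there is an admissible set $E$ such that $v=h_E+o(r)$. Furthermore, near $0$,
\begin{equation}\label{rate}
|\nabla v|\leq1+Cr^\gamma\quad\text{and}\quad h_E-Cr^{1+\delta}\leq v\leq r+Cr^{q-1}.
\end{equation}
\end{theorem}
\begin{proof}
Gronwall's lemma, applied to \eqref{gv} along rays, gives $v\leq Cr$. Lemma \ref{sharp} for $y\mapsto|x|^{-1}v(x+|x|y)$ then gives the gradient bound, and the upper bound on $v$ follows by integration. After a dilation, Lemma \ref{convex} applies with $s_0=0$. By \eqref{mono}, $\limsup_{s\to0}\Phi_s\leq\liminf_{r\to0}\Phi_r$. Therefore the equi-Lipschitz functions $\lambda^{-1}v(\lambda x)$ converge locally uniformly, as $\lambda\to0$, to a function $h\geq0$ which is homogeneous of degree one, and $h\leq v+Cr^{1+\delta}$.

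Fix $x$ and $R>|x|$. We use \eqref{sub} at the point $\lambda x$ with $r=\lambda R$, and we let $\lambda\to0$, then $R\to\infty$. We obtain $\xi\in S$ with $h(y)\geq h(x)+\xi\cdot(y-x)$ for all $y\in\R^N$. The choices $y=0$ and $y=2x$ show that $h(x)=\xi\cdot x$. Thus $h=h_E$, with $E=\{\xi\in S:\xi\cdot y\leq h(y)\text{ for all }y\}$.
\end{proof}

\subsection{Singularities of Hamilton-Jacobi type}
\begin{theorem}
If $v(0)>0$, then (1) or (2) of Theorem \ref{A} holds.
\end{theorem}
\begin{proof}
Now $u$ is continuous at $0$ and $|\nabla u|\leq Cr^{-1/(q-1)}$. As $\frac q{q-1}<2\leq N$, the equation holds in $\mathcal D'(B_{r_0})$. By Jensen's inequality the mollifications of $u$ satisfy $-\Delta u_\eps+M|\nabla u_\eps|^q\leq(e^u)_\eps$. Hence $u$ is a viscosity subsolution in $B_{r_0}$, in the sense of \cite{CIL}.

We use radial barriers. Let $m=(N-1)(q-1)>1$. For $A,R>0$ and $b,k\geq0$ define on $[0,R]$
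$$U(r)=\int_0^rY(s)^{-\frac1{q-1}}ds,\qquad Y(r)=r^me^{-(q-1)br}\Big(k+(q-1)A\int_r^Rs^{-m}e^{(q-1)bs}ds\Big).$$
Then $\Delta U=A|\nabla U|^q+b|\nabla U|$ in $B_R\setminus\{0\}$, and $U(r)\sim c_Ar^\alpha$ as $r\to0$, with $c_A$ as in \eqref{cM}. Moreover $U(R)\to0$ as $k\to\infty$.

\step{Step 1: Upper bound.} Take $A=M-\eps$ and $b=k=0$. Then $Y\leq Cr$, so for small $R$ we have $-\Delta U+M|\nabla U|^q=\eps|\nabla U|^q>e^u$ in $B_R\setminus\{0\}$. Hence $u-U$ has no local maximum in $B_R\setminus\{0\}$. Its maximum is not on $\partial B_R$, since $U'(r)\to\infty$ as $r\to R$ (this type of barrier goes back to \cite{LL}). Thus $u\leq u(0)+U$, and $\limsup_{x\to0}r^{-\alpha}(u-u(0))\leq c_M$.

\step{Step 2: Assume that $u$ is not a viscosity supersolution at $0$.} There exist $R>0$ and $\varphi\in C^2(\overline B_R)$ such that $\varphi(0)=u(0)$, $\varphi<u$ elsewhere, and $-\Delta\varphi+M|\nabla\varphi|^q<e^u$. Take $A=M+\eps$, and $b$ so large that
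$$M|p+\nabla\varphi|^q\leq M|\nabla\varphi|^q+A|p|^q+b|p|\quad\text{in }B_R,\text{ for all }p\in\R^N.$$
Then $u-\varphi-U$ has no local minimum in $B_R\setminus\{0\}$. It vanishes at $0$, and it is positive on $\partial B_R$ for large $k$. Hence $u\geq\varphi+U$, and $\liminf_{x\to0}r^{-\alpha}(u-u(0))\geq c_M$. Together with Step 1 this gives (2).

\step{Step 3: Assume that $u$ is a viscosity solution in $B_{r_0}$.} We follow Ishii and Lions \cite{IL}. Let $R<r_0$ and $\omega(s)=s-s^2/(8R)$. Suppose that $u(x)-u(y)-K\omega(|x-y|)$ has a positive maximum on $\overline B_R\times\overline B_R$, at $(\bar x,\bar y)$. Since $u$ is bounded, and $C^1$ near $\partial B_R$, both points are interior when $K$ is large. Write $\bar x-\bar y=d\xi$ with $d>0$, $\xi\in S$, and let $T$ be the reflection in $\xi^\perp$. The function
$$h\mapsto u(\bar x+Th)-u(\bar y+h)-K\omega(d-2h\cdot\xi)$$
has a local maximum at $h=0$. As $\bar x\neq\bar y$, $u$ is $C^2$ near one of the two points, and this provides a test function at the other. The gradients at both points equal $K\omega'(d)\xi$. Subtracting the two equations we get $e^{u(\bar x)}-e^{u(\bar y)}\geq-4K\omega''=K/R$, which is false for large $K$. Hence $u$ is Lipschitz near $0$, and (1) follows by elliptic regularity.
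\end{proof}

\section{Uniqueness of the singular solution satisfying \eqref{eik}}
\subsection{Two rigidity lemmas}
In the first lemma $\Sigma=S^{n-1}$ with $n\geq1$, and $\nabla'$, $\Delta'$ are its gradient and Laplacian. When $n=1$, $\Sigma$ consists of two points and these operators vanish.

\begin{lemma}\label{kato}
Let $b(t)=b_0e^{at}$ with $a,b_0>0$. Assume that $w\in C^2([t_0,\infty)\times\Sigma)$ satisfies
\begin{equation}\label{kin}
|w_{tt}+\Delta'w-bw_t|\leq\eta(t)\Big(\sqrt b\,\big(|w_t|+|\nabla'w|\big)+b|w|\Big),
\end{equation}
where $\eta(t)\to0$ as $t\to\infty$, and that $K(t)=\int_\Sigma(w_t^2+bw^2)$ is bounded. Then $w=0$ for large $t$.
\end{lemma}
\begin{proof}
For $\lambda\geq a/4$ set $\phi=e^{\lambda t}w$, $Q=\lambda(\lambda+b)$ and $\beta=b/(\lambda+b)$. Then
$$\phi_{tt}+\Delta'\phi-(2\lambda+b)\phi_t+Q\phi=F,\qquad\frac{F^2}{\lambda+b}\leq C\eta^2\beta\big(\phi_t^2+Q\phi^2+|\nabla'\phi|^2\big),$$
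where $C$ depends only on $a$. Define
$$J=\int_\Sigma(\phi_t^2+Q\phi^2),\qquad g=J-\int_\Sigma|\nabla'\phi|^2 .$$
Choose $T$, {\it independent of} $\lambda$, such that $b\geq a$ and $C\eta^2\leq a/4$ on $[T,\infty)$. Since $Q'=a\beta Q$ and $2|F\phi_t|\leq(\lambda+b)\phi_t^2+F^2/(\lambda+b)$, we have on this interval
$$g'=\int_\Sigma\Big(2(2\lambda+b)\phi_t^2+a\beta Q\phi^2+2F\phi_t\Big)\geq a\beta J-\frac{a\beta}4(2J-g)=\frac{a\beta}4(2J+g).$$
For fixed $\lambda$, the function $J$ is comparable to $e^{2\lambda t}K$, and $1-\beta$ is integrable. There are two possibilities.\smallskip

\noindent(i) $g(t_1)>0$ for some $t_1\geq T$. As $J\geq g$, we have $g'\geq\frac{3a}4\beta g$. Hence $K\geq ce^{(3a/4-2\lambda)t}$ for $t\geq t_1$, with $c>0$.\smallskip

\noindent(ii) $g\leq0$ on $[T,\infty)$. Then $(e^{-at/4}g)'\geq\frac{a\beta}2e^{-at/4}J$. Hence $\int^\infty e^{(2\lambda-a/4)t}K\,dt<\infty$.\smallskip

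Suppose that $w(t_1,\cdot)\not\equiv0$ for some $t_1\geq T$. Then (i) holds for large $\lambda$. Therefore $\mu^*=\sup\{\mu:\int^\infty e^{\mu t}K\,dt<\infty\}$ is finite, and $\mu^*\geq0$ because $K$ is bounded. For $2\lambda=\mu^*+a/2$, case (i) gives $K\geq ce^{(a/4-\mu^*)t}$ and case (ii) gives $\int^\infty e^{(\mu^*+a/4)t}K\,dt<\infty$. Both contradict the definition of $\mu^*$.
\end{proof}

\begin{lemma}\label{liou}
Let $n\geq0$, $p>1$, and let $Z$ be a smooth positive solution of
\begin{equation}\label{Z}
Z_t=\Delta Z+\frac p{|t|}Z\ln Z\quad\text{in }\R^n\times(-\infty,0)
\end{equation}
such that $\ln Z$ is bounded. Then $Z\equiv1$.
\end{lemma}
\begin{proof}
We argue by induction on $n$. If $n=0$, then $\ln Z=c|t|^{-p}$, so $c=0$. Let $n\geq1$. The solutions satisfying a given bound on $|\ln Z|$ form a family which is invariant under translations in $x$ and parabolic dilations. By interior estimates this family is compact in $C^\infty_{loc}$, and $|t|^{k/2}|D^k_xZ|\leq C_k$.

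\step{Step 1: Self-similar solutions.} Assume $Z(x,t)=Z_0(x/\sqrt{|t|})$, that is $x\cdot\nabla Z+2tZ_t=0$. Let $|y_k|\to\infty$. Along a subsequence, $y_k/|y_k|\to\xi$ and $Z(x+y_k,t)\to Z_\infty$. Dividing the self-similarity relation by $|y_k|$ we get $\xi\cdot\nabla Z_\infty=0$, so $Z_\infty\equiv1$ by the induction hypothesis. Thus $W=Z_0-1$ tends to $0$ at infinity, and
$$\Delta W-\tfrac12y\cdot\nabla W+V(y)W=0,\qquad V=p\,\frac{Z_0\ln Z_0}{Z_0-1}\to p\quad\text{as }|y|\to\infty .$$
In the variable $\tau=\ln|y|$, with $b=\frac12e^{2\tau}$, this reads $W_{\tau\tau}+(n-2)W_\tau+\Delta'W-bW_\tau+2bVW=0$. Hence $w=e^{-2p\tau}W$ satisfies \eqref{kin}. Since $W$ and $\nabla W$ are bounded, $K=O(e^{(2-4p)\tau})$. By Lemma \ref{kato}, $W=0$ for large $|y|$, and $W\equiv0$ by unique continuation.

\step{Step 2: The general case.} The function $\tilde Z(y,s)=Z(e^{-s/2}y,-e^{-s})$ is bounded together with its derivatives in $y$, and it solves
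$$\tilde Z_s=\Delta\tilde Z-\tfrac12y\cdot\nabla\tilde Z+p\tilde Z\ln\tilde Z\quad\text{in }\R^n\times\R .$$
Let $G(z)=\int_1^z\zeta\ln\zeta\,d\zeta$. As in \cite{GK}, the bounded function
$$\mathcal E(s)=\int_{\R^n}\Big(\tfrac12|\nabla\tilde Z|^2-pG(\tilde Z)\Big)e^{-\frac{|y|^2}4}dy\quad\text{satisfies}\quad\mathcal E'(s)=-\int_{\R^n}\tilde Z_s^2\,e^{-\frac{|y|^2}4}dy .$$
Therefore any limit of $\tilde Z(\cdot,\cdot+s_k)$, with $s_k\to\pm\infty$, is stationary, and it equals $1$ by Step 1. It follows that $\mathcal E(\pm\infty)=0$. Hence $\tilde Z$ is itself stationary, and $Z\equiv1$.
\end{proof}

\subsection{The second term of the expansion}
In this subsection $u$ satisfies \eqref{E} and \eqref{eik}, and we normalise $\kappa=1$. Thus \eqref{rate} holds with $h_E=r$.

\begin{lemma}\label{bound}
Near $0$ there holds
\begin{equation}\label{b1}
|v-r|\leq Cr^{q-1},\qquad D^2v\geq-\frac CrI,\qquad|\nabla v-\sigma|\leq Cr^{\frac\gamma2}.
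\end{equation}
\end{lemma}
\begin{proof}
The Hessian bound is Lemma \ref{semi} after a dilation. The third estimate follows from the first two and \eqref{interp} with $\ell=r^{q/2}$. In view of \eqref{rate}, it remains to show that
$$d(R):=\max_{\sigma\in S}\big(1-R^{-1}v(R\sigma)\big)_+\leq CR^\gamma,$$
knowing that $d(R)\leq CR^\delta$. Let $R$ be small with $d=d(R)>0$, let $\xi\in S$ realise the maximum, and set $\tau=1-\sigma\cdot\xi$. Since $|2\sigma-\xi|\leq1+2\tau$, the gradient bound in \eqref{rate}, used from $R\xi$ and from $0$, gives
$$v(2R\sigma)\leq2R\Big(1-\big(\tfrac d2-\tau\big)_+\Big)+CR^{q-1}\quad\text{for all }\sigma\in S.$$
The function $k(\sigma)=\frac1{5d^2}(\frac d2-\tau)_+^3$ is $C^2$. Since $|\nabla'\tau|^2\leq2\tau$, it satisfies
$$0\leq k\leq(\tfrac d2-\tau)_+,\qquad|\nabla'k|^2\leq k,\qquad|\Delta'k|\leq C,\qquad k(\xi)=\tfrac d{40},$$
with $C$ independent of $d$. Hence $H(x)=r(1-k(\sigma))$ satisfies $|\nabla H|\leq1$ and $\Delta H\leq C/r$. By \eqref{test}, if $K$ is a large enough constant, $v-(1-KR^\gamma)H$ has no local maximum in $B_{2R}\setminus\{0\}$. This function vanishes at $0$ and is at most $CR^{q-1}$ on $\partial B_{2R}$. Thus $v\leq H+CR^{q-1}$ in $B_{2R}$. At the point $R\xi/A$, with $A\geq1$, this yields
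$$d(R)\leq40\,d(R/A)+CAR^\gamma .$$
We fix $A$ such that $A^\delta=80$, and we iterate. Since $\gamma>\delta$, we get $d(R)\leq40^jd(A^{-j}R)+2CAR^\gamma$ for all $j$. The first term tends to $0$ as $j\to\infty$.
\end{proof}

\begin{proposition}\label{expan}
Let $c_*=-\frac{N-2}{q(q-1)}$. As $x\to0$,
$$v=r+c_*r^{q-1}+o(r^{q-1})\quad\text{and}\quad\nabla v=\sigma+o(r^{\frac\gamma2}).$$
\end{proposition}
\begin{proof}
The second assertion follows from the first. Indeed it suffices to apply \eqref{interp} to $v-r-c_*r^{q-1}$ with $\ell=\theta r^{q/2}$ and $\theta$ arbitrarily small.

Let $x_k\to0$, $r_k=|x_k|$ and $\eps_k=r_k^\gamma$. The estimates above are invariant under rotations, so, rotating $v$ for each $k$, we may assume that $x_k=(0,\dots,0,r_k)$. For $y\in\R^{N-1}$ and $\rho>0$ define $\Psi_k$ by
$$v\big(r_k\sqrt{\eps_k}\,y,\;r_k\rho\big)=r_k\big(\rho+\eps_k\Psi_k(y,\rho)\big).$$
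We have to show that $\Psi_k(0,1)\to c_*$, and it is enough to do so along a subsequence.

\step{Step 1: Compactness.} By \eqref{b1},
\begin{equation}\label{Pb}
\Big|\Psi_k-\frac{|y|^2}{2\rho}\Big|\leq C\rho^{q-1}+o(1)
\end{equation}
locally uniformly in $\R^{N-1}\times(0,\infty)$, with a fixed constant $C$. We have $\nabla v=(\sqrt{\eps_k}\nabla_y\Psi_k,1+\eps_k\partial_\rho\Psi_k)$. Therefore \eqref{b1} and the gradient bound in \eqref{rate} give, on each compact set and with constants depending on this set,
$$|\nabla_y\Psi_k|+\sqrt{\eps_k}\,|\partial_\rho\Psi_k|\leq C,\qquad D_y^2\Psi_k\geq-CI,\qquad\partial_\rho\Psi_k\leq C .$$
The last inequality and \eqref{Pb} show that $\partial_\rho\Psi_k$ is bounded in $L^1_{loc}$. Along a subsequence, $\Psi_k\to\Psi$ in $L^1_{loc}$, and locally uniformly in $y$ for almost every $\rho$. By semiconvexity, $\nabla_y\Psi_k\to\nabla_y\Psi$ almost everywhere.

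\step{Step 2: The limit equation.} The bounds of Step 1 give
$$\eps_k^{-1}(|\nabla v|^q-1)=q\,\partial_\rho\Psi_k+\tfrac q2|\nabla_y\Psi_k|^2+O(\sqrt{\eps_k})(1+|\partial_\rho\Psi_k|).$$
Hence \eqref{V} becomes
$$\Delta_y\Psi_k+\eps_k\partial_\rho^2\Psi_k=\rho^{1-q}\Big(\rho^{q-2}-q\,\partial_\rho\Psi_k-\tfrac q2|\nabla_y\Psi_k|^2\Big)+O(\sqrt{\eps_k})(1+|\partial_\rho\Psi_k|),$$
and the last term tends to $0$ in $L^1_{loc}$. Thus, in the sense of distributions,
\begin{equation}\label{lim}
\rho^{q-1}\Delta_y\Psi+q\Psi_\rho+\tfrac q2|\nabla_y\Psi|^2=\rho^{q-2}.
\end{equation}
This equation is parabolic for decreasing $\rho$ and $\nabla_y\Psi$ is locally bounded, so $\Psi$ is smooth. Locally, the functions $\Psi_k-C\rho$ are monotone in $\rho$ and equi-Lipschitz in $y$. Since their limit is continuous, the convergence is locally uniform.

\step{Step 3: Identification of the limit.} Write
$$\Psi(y,\rho)=\frac{|y|^2}{2\rho}+\rho^{q-1}\Big(c_*+\frac2qf(X,t)\Big),\qquad X=\frac y\rho,\quad t=-\frac{\rho^\gamma}{q\gamma}.$$
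By \eqref{Pb}, $f$ is bounded in $\R^{N-1}\times(-\infty,0)$. Substituting in \eqref{lim}, the terms without $f$ cancel by the choice of $c_*$, and there remains
$$f_t=\Delta_Xf+|\nabla_Xf|^2+\frac p{|t|}f,\qquad p=\frac{q-1}{q-2}.$$
Thus $Z=e^f$ solves \eqref{Z}. By Lemma \ref{liou}, $f\equiv0$, and so $\Psi(0,1)=c_*$.
\end{proof}

\subsection{Proof of Theorem \ref{B}}
\step{1- Uniqueness.} Let $u_1,u_2$ solve \eqref{E} and satisfy \eqref{eik}. By Proposition \ref{expan},
$$u_i=\ln(Mq^qr^{-q})+O(r^\gamma),\qquad\nabla u_i=-\frac qr\big(\sigma+o(r^{\frac\gamma2})\big).$$
By the mean value theorem, $U=u_1-u_2$ solves a linear equation with locally bounded coefficients which, near $0$, has the form
$$\Delta U+Mq^qr^{1-q}\big(\sigma+o(r^{\frac\gamma2})\big)\cdot\nabla U+Mq^qr^{-q}(1+o(1))U=0 .$$
In the variable $t=-\ln r$, with $b=Mq^qe^{\gamma t}$, we obtain
$$U_{tt}+\Delta'U-bU_t+bU=o(\sqrt b)\big(|U_t|+|\nabla'U|\big)+o(b)|U| .$$
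Hence $w=e^{-t}U$ satisfies \eqref{kin}. Since $U=O(b^{-1})$ and $U_t=O(b^{-1/2})$, the function $K$ is bounded. By Lemma \ref{kato}, $U=0$ near the origin. By unique continuation \cite{Ar}, $U=0$ in $B_{r_0}\setminus\{0\}$.

\step{2- Existence and convergence.} The solutions $u_a$ are decreasing and defined in $\R^N$ \cite[Proposition 3.2]{BV1}. The corresponding functions $v_a$ are increasing, and $v_a(0)\to0$ as $a\to\infty$. Lemma \ref{crude} gives $|\nabla v_a|\leq C(1+v_a)$, hence $v_a\leq C_R(v_a(0)+r)$ in $B_R$. Lemma \ref{cone} with $x=0$ and $\theta=\frac12$ then gives
$$v_a(r)\geq\frac r2-C(v_a(0)+r)^{q-1}\quad\text{for }r\leq1 .$$
Therefore any sequence $a_k\to\infty$ has a subsequence along which $v_a$ converges to a radial nondecreasing function, which vanishes at $0$ and is positive elsewhere. By elliptic estimates the convergence holds in $C^2_{loc}(\R^N\setminus\{0\})$, and the limit defines a radial solution $u^*$ which is unbounded near $0$.

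For any radial solution which is unbounded near $0$, Theorem \ref{A} provides a set $E$ invariant under rotations. Thus $E=S$ and \eqref{eik} holds. By the first part $u^*$ is unique, and the whole family converges to it.\qed

\section{Existence of non-radial singular solutions}
By dilation it suffices to construct the solutions in $B_1\setminus\{0\}$ for some small $\kappa$. We obtain them as limits of regular solutions whose minimum tends to $0$.

\subsection{The Dirichlet problem}
Let $\mathcal G_\Lambda$ be the set of $g\in C^3(\overline B_1)$ such that $|\nabla g|\leq\frac14$ and $|D^2g|\leq\Lambda$, and put
$$V_g(x)=\max_{y\in S}\big(g(y)-|x-y|\big).$$

\begin{proposition}\label{dir}
Let $\kappa\leq\kappa_1(N,q,\Lambda)$, $g\in\mathcal G_\Lambda$ and $0<m\leq1$. There is a unique pair $(c,v)\in\R\times C^2(\overline B_1)$ such that $v$ solves \eqref{V} and
$$v=c+g\ \text{ on }S,\qquad\min v=m,\qquad|\nabla v|\leq2 .$$
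It depends continuously on $g$, and it has the following properties.\smallskip

\noindent(i) $\nabla v=\nabla g+\lambda(x)x$ on $S$, with $\frac12\leq\lambda\leq\frac32$.\smallskip

\noindent(ii) $v$ satisfies \eqref{hyp} with $s_0=\kappa^{\frac1{q-1}}v(0)$ and $L=L(N,q)$.\smallskip

\noindent(iii) $|v-c-V_g|\leq\eps(\kappa)$ in $B_1$, where $\eps(\kappa)$ is independent of $g$ and $m$, and tends to $0$ with $\kappa$.
\end{proposition}
\begin{proof}
Such a solution satisfies $v\leq5$. In Steps 1 and 2 we consider all solutions with $0<v\leq7$.

\step{Step 1: Comparison.} The function $W=e^{-2u}$, which is a constant multiple of $v^{2q}$, solves
$$\Delta W=\Gamma(W,\nabla W),\qquad\Gamma(W,p)=\frac{|p|^2}W-2MW\Big(\frac{|p|}{2W}\Big)^q+2\sqrt W .$$
With $s=|p|/(2W)$ we have $\partial_W\Gamma=2(q-1)Ms^q-4s^2+W^{-1/2}$, and $W^{-1/2}\geq M(q/7)^q$ in our range. Thus $\partial_W\Gamma>0$ when $\kappa$ is small, that is when $M$ is large. Consequently a solution is determined by $(c,g)$, it is strictly increasing in $c$, and the linearised Dirichlet problem is invertible. This gives uniqueness.

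\step{Step 2: Gradient bound.} Let $v=c+g$ on $S$. By \eqref{test}, for small $\kappa$ the function $v-g-\frac14|x|^2$ has no interior maximum. It is constant on $S$, hence $\lambda\geq\frac12$. For $x_0\in S$ let $\varphi=g+\frac32x_0\cdot x$. At an interior minimum of $v-\varphi$, equation \eqref{V} would give $1\geq(\frac54)^q-C\kappa$, which is false. So the minimum is attained at $x_0$, and $\lambda(x_0)\leq\frac32$. Thus $|\nabla v|\leq\frac74$ on $S$, and also in $B_1$ by Lemma \ref{sharp}.

\step{Step 3: Existence.} If $g=0$, we take the regular radial solution with $v(0)=m$. It is increasing. Its derivative does not reach $\frac32$ in $[0,1]$, since at the first such radius we would have $\Delta v\geq0$ and $1\geq(\frac32)^q-C\kappa$.

Consider now the set of $\theta\in[0,1]$ for which the problem with data $\theta g$ is solvable. It is closed, because $m\leq v\leq5$ and $|\nabla v|\leq2$ yield uniform Schauder estimates up to the boundary. It is also open. Indeed the implicit function theorem provides solutions for all nearby values of $(c,\theta)$. Their minimum is continuous and strictly increasing in $c$, so $c$ can be adjusted to make it equal to $m$, and Step 2 gives the gradient bound. Hence the problem is solvable for $\theta=1$. Continuity in $g$ follows from compactness and uniqueness.

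\step{Step 4: Proof of (ii) and (iii).} We have $v\leq v(0)+2|x|$, which gives the first bound in \eqref{hyp}. For $x\in B_{1/2}$ let $\ell=\max\{|x|,v(0)\}$. Lemma \ref{sharp}, rescaled to $B_{\ell/10}(x)$, gives $|\nabla v(x)|\leq1+C\kappa\ell^\gamma$. Since $\kappa v(0)^\gamma\leq s_0^\gamma$, the second bound follows.

Lemma \ref{cone} with $\theta=\sqrt\kappa$ gives $v\leq c+V_g+C\sqrt\kappa$. Conversely $|\nabla v|\leq2$ in $B_1$ and, by Lemma \ref{sharp}, $|\nabla v|\leq1+C_d\kappa$ in $B_{1-d}$ for each fixed $d>0$ and small $\kappa$. Integration along segments gives $v(x)\geq v(y)-|x-y|-o(1)$ for all $y\in S$, uniformly as $\kappa\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{C}-(1)}
Since $h_{E_0}\geq0$, for each $\sigma\in S$ any neighbourhood of $E_0$ in $S$ contains a point $\xi$ with $\xi\cdot\sigma>0$. By compactness, $E_0$ can be approximated in the Hausdorff distance by a finite set $F=\{\xi_1,\dots,\xi_J\}$ such that $h_F\geq2c_0$ on $S$ for some $c_0>0$. The Hausdorff distance between two compact sets $E,F\subset S$ is at most $(2\max_S|h_E-h_F|)^{1/2}$. So it suffices to find solutions for which $h_{E(u)}$ is arbitrarily close to $h_F$ on $S$.

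\step{Step 1: Choice of the parameters.} Let $C_0=C_0(N,q)$ be the constant in \eqref{sub} and \eqref{mono} for the solutions of Proposition \ref{dir}. We choose successively:\\
- a radius $r_*\leq r_1$ with $C_0r_*^\delta\leq c_0/2$, and a small $\omega>0$;\\
- smooth functions $g_i$ supported in $B_\omega(\xi_i)$, with $0\leq g_i\leq r_*/2$, $|\nabla g_i|\leq\frac14$ and $g_i(\xi_i)>0$;\\
- a radius $\tau\leq r_*$ with $2J\tau<\min_ig_i(\xi_i)$ and $2C_0\tau^\delta\leq\omega^2/4$;\\
- $\kappa$ such that Proposition \ref{dir} applies to the $g_i$, with $5\kappa^{1/(q-1)}\leq\tau$ and $\eps(\kappa)\leq\tau\omega^2/8$.

Fix $m\in(0,1]$. For $a$ in the simplex $\mathcal T=\{a\in\R^J:a_i\geq0,\ \sum a_i=1\}$, let $v=v^a$ be the solution with data $g=\sum a_ig_i$, and let $s=s(a)=\kappa^{1/(q-1)}v^a(0)\in(0,\tau]$. Note that $\max_Sg>2\tau$.

Let $\sigma\in S$, and let $y\in S$ realise the maximum defining $V_g(\tau\sigma)$. Since $V_g$ is $1$-Lipschitz and $|\tau\sigma-y|\geq1-\tau\sigma\cdot y$,
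$$-\tau\leq V_g(\tau\sigma)-V_g(0)\leq g(y)-\max_Sg+\tau\sigma\cdot y .$$
Hence $g(y)>0$. With Proposition \ref{dir}-(iii) we conclude that
\begin{equation}\label{up}
\Phi_\tau(\sigma)\leq\sigma\cdot y+\frac{\omega^2}4,\quad\text{where }|y-\xi_i|\leq\omega\text{ for some $i$ with }a_i>0 .
\end{equation}

\step{Step 2: All the directions $\xi_i$ can be made active.} The sets
$$K_i=\{a\in\mathcal T:\Phi_{s(a)}(\xi_i)\geq1-5\omega\}$$
are closed. Let $a\in\mathcal T$. By \eqref{sub} with $x=0$ and $r=s$, there is $\sigma\in S$ with $\Phi_s(\sigma)\geq1-C_0s^\delta$. By \eqref{mono}, $\Phi_\tau(\sigma)\geq1-\omega^2/4$. Then \eqref{up} gives $|\sigma-y|\leq\omega$, so $|\sigma-\xi_i|\leq2\omega$ for some $i$ with $a_i>0$. As $\Phi_s$ is $2$-Lipschitz, $a\in K_i$.

Thus each face of $\mathcal T$ is covered by the sets $K_i$ corresponding to its vertices. By the Knaster-Kuratowski-Mazurkiewicz theorem \cite{KKM}, the $K_i$ have a common point $a$, which we now fix.

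\step{Step 3: Passage to the limit.} Apply \eqref{sub} with $x=s\xi_i$ and $r=s$. The choice $y=0$ shows that the corresponding vector $\xi$ satisfies $\xi\cdot\xi_i\geq1-6\omega$. The choice $y=s\sigma$ then gives $\Phi_s(\sigma)\geq\xi_i\cdot\sigma-C\sqrt\omega$, with an absolute constant $C$. Using \eqref{mono} and \eqref{up}, we obtain for small $\omega$
\begin{equation}\label{close}
|\Phi_r-h_F|\leq C\sqrt\omega\quad\text{if }s\leq r\leq\tau,\qquad\Phi_r\geq c_0\quad\text{if }s\leq r\leq r_*.
\end{equation}
Since $0\leq g\leq r_*/2$, we have $V_g(x)-V_g(0)\geq|x|-r_*/2$. Hence $v(x)-v(0)\geq|x|/4$ for $|x|\geq r_*$. Therefore $v\geq v(0)+c_1|x|$ outside $B_s$, with $c_1=\min\{c_0,\frac14\}$. In $B_s$ we have $v\geq v(0)-2s\geq v(0)/2$. It follows that $v(0)\leq2m$.

Let $m\to0$, the other parameters being fixed. Then $s\to0$, and a subsequence converges to a solution of \eqref{V} in $B_1\setminus\{0\}$ with $c_1|x|\leq v\leq2|x|$. By \eqref{close}, $|h_{E(u)}-h_F|\leq C\sqrt\omega$ on $S$. Since $\omega$ is arbitrarily small, the proof is complete.\qed

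\subsection{Proof of Theorem \ref{C}-(2)}
We take $g=x_N^2/8$ and $\kappa$ small in Proposition \ref{dir}. By uniqueness, $v$ depends only on $|x_N|$ and $|(x_1,\dots,x_{N-1})|$. With $z=|\nabla v|^2$, the linearisation of \eqref{V} at $v$ is
$$\CL w=\kappa v^{q-1}\Delta w+\big(qz^{\frac\gamma2}-2\kappa v^\gamma\big)\nabla v\cdot\nabla w+\frac1v\Big((q-1)(1-z^{\frac q2})+\kappa v^\gamma z\Big)w .$$
It annihilates $\partial_jv$ and $\Omega v:=x_1\partial_Nv-x_N\partial_1v$. A computation gives, for $\mu\in\R$,
\begin{align}
\CL v^\mu&=v^{\mu-1}\Big(\mu q+(1-\mu)(q-1)(1-z^{\frac q2})+(1-\mu)^2\kappa v^\gamma z\Big),\label{L1}\\
\CL(x_jv^\mu)&=x_j\CL v^\mu+v^\mu\Big(qz^{\frac\gamma2}-2(1-\mu)\kappa v^\gamma\Big)\partial_jv .\label{L2}
\end{align}
By \eqref{L1}, $\CL v^{1-2q}<0$ for small $\kappa$. Hence $\CL$ satisfies the maximum principle in every open subset of $B_1$.

\step{Step 1: Monotonicity.} By Proposition \ref{dir}-(i), on $S$ we have $\Omega v=x_1x_N/4$, and $\partial_jv\geq x_j/2$ where $x_j\geq0$. By symmetry and the maximum principle,
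$$\partial_jv\geq0\ \text{ in }B_1\cap\{x_j>0\},\qquad\Omega v\geq0\ \text{ in }D:=B_1\cap\{x_1>0,\ x_N>0\}.$$
In particular $v(0)=m$.

\step{Step 2: A lower bound independent of $m$.} Fix $\mu\in(0,1)$ with $\mu q-(1-\mu)(q-1)2^q\geq1$. Consider the open set
$$O=B_1\cap\{x_j>0,\ \partial_jv<\tfrac1{10}x_jv^\mu\}.$$
In $O$ we have $0\leq\partial_jv\leq x_j/2$, so \eqref{L1} and \eqref{L2} give $\CL(x_jv^\mu)\geq x_jv^{\mu-1}(1-5^{q-1}\kappa)\geq0$. Moreover $\frac1{10}x_jv^\mu-\partial_jv\leq0$ on $\partial O$. By the maximum principle $O$ is empty. Summing over $j$ we get $x\cdot\nabla v\geq\frac1{10}|x|^2v^\mu$, hence
$$v^{1-\mu}\geq\frac{1-\mu}{20}|x|^2 .$$
When $m\to0$, a subsequence therefore converges in $C^2_{loc}(\overline B_1\setminus\{0\})$ to a positive solution, still denoted by $v$, with $v(0)=0$. It has the same symmetries, and $\Omega v>0$ in $D$ by the strong maximum principle.

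\step{Step 3: Identification of the cone.} Let $E$ be given by Theorem \ref{tangent}. Since $\Omega v\geq0$, the restriction of $h_E$ to $S$ is a nondecreasing function of $|\sigma_N|$. Thus $E=\{\sigma\in S:|\sigma_N|\geq t_0\}$ for some $t_0\in[0,1]$, and we must show that $t_0=1$.

If $t_0<1$, there is a closed cap $\{\sigma\cdot\xi\geq\beta\}$, with $\xi\in S$ and $\beta<1$, contained in $\{\sigma_1>0,\ \sigma_N>t_0\}$. Let $\mathcal C$ be the open cone $\{\sigma\cdot\xi>\beta\}$. In a slightly larger cone, \eqref{rate} gives $|v-r|\leq Cr^{1+\delta}$. Lemma \ref{semi} and \eqref{interp}, with $\ell=r^{1+\delta/2}$, give $\nabla v=\sigma+O(r^{\delta/2})$ in $\mathcal C$. Therefore
$$\CL=O(r^{q-1})\Delta+\big(q\sigma+O(r^{\frac\delta2})\big)\cdot\nabla+O(r^{\frac\delta2-1})\quad\text{in }\mathcal C .$$
Take $\beta'\in(\beta,1)$ and $w=\sqrt r\,(\sigma\cdot\xi-\beta'+r^{\delta/4})$. Then
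$$\CL w=\frac q{2r}w+\frac{q\delta}4r^{\frac\delta4-\frac12}+O(r^{\frac\delta2-\frac12})\quad\text{in }\mathcal C .$$
If $R$ is small, we have $\CL w>0$ in $\mathcal C\cap B_R\cap\{w>0\}$, and $w\leq0$ on $\partial\mathcal C\cap B_R$. Choose $\theta>0$ such that $\theta w\leq\Omega v$ on $\overline{\mathcal C}\cap\partial B_R$.

The function $(\theta w-\Omega v)v^{2q-1}$ is continuous in the closure of $\mathcal C\cap B_R$ and nonpositive on its boundary, the origin included. It has no positive interior maximum, because at such a point $\CL(\theta w-\Omega v)>0$ while $\CL v^{1-2q}<0$. Hence $\Omega v(r\xi)\geq\theta(1-\beta')\sqrt r$ for $r<R$. This contradicts $|\Omega v|\leq2r$. Thus $t_0=1$ and $h_E(x)=|x_N|$.\qed

\end{document}
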